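\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Occupation times: rigidity and universality]{Occupation times of general L\'evy processes: rigidity and universality, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The law of the time that a L\'evy process has spent in the negative half-line by a given date depends only on the probabilities of being there. We study how far this universality extends. At the level of processes it breaks down completely: the occupation time process determines every L\'evy process of unbounded variation up to a constant factor, and convergence to such an occupation time process is equivalent to convergence of the rescaled L\'evy processes. In particular, a random walk obeys the functional form of the arcsine law if and only if it obeys the central limit theorem. Non-lattice processes with an exponential moment on one side are also determined. The almost sure growth of the occupation time, on the other hand, is universal: we give an integral test that needs no assumption on moments or tails. Insurance risk models are discussed as an application.
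\end{abstract}

\maketitle

\section{Introduction and results}

Let $X=(X_t)_{t\geq 0}$ be a real L\'evy process, whose jumps may have either sign. Its characteristic exponent $\Psi$ is defined by
$$
\e\left[\ee^{iuX_t}\right]=\ee^{-t\Psi(u)},\qquad u\in\reals,\ t\geq 0.
$$
The process starts from $0$ under $\p$ and from $x$ under $\p_x$. Throughout, $\ee_q$ stands for an independent exponential time of rate $q$. Our subject is the \textit{occupation time process}
$$
A_t=\int_0^t\ind_{\{X_s\leq 0\}}\,\dd s,\qquad t\geq 0.
$$
It is a random element of the space $\mathcal{K}$ of non-decreasing $1$-Lipschitz functions vanishing at $0$, which is compact for locally uniform convergence. Multiplying $X$ by a positive constant does not change $A$.

Suppose for a moment that $X$ is spectrally negative, with Laplace exponent $\psi$, right inverse $\Phi$ and $\psi'(0+)>0$. Landriault, Renaud and Zhou \cite{LRZ} showed that
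\begin{equation}\label{E:LRZ}
\e\left[\ee^{-\lambda A_\infty}\right]=\psi'(0+)\frac{\Phi(\lambda)}{\lambda},\qquad\lambda>0.
\end{equation}
Within that class, the law of one occupation time therefore determines $X$ up to a constant factor. This is no longer so when there are jumps in both directions. By Sparre Andersen's identity \cite{SA,Spitzer,GS,ADP}, the law of $A_t$ depends only on the function $s\mapsto\p\{X_s\leq 0\}$. For instance, $A_t/t$ has the arcsine law for Brownian motion, for the Cauchy process, and for every other symmetric process with diffuse marginals. What, then, do occupation times say about a general L\'evy process?

Our first result is that, taken jointly in time, they say everything except the scale.

\begin{theorem}\label{T:main}
Let $X$ have paths of unbounded variation, and let $X^1,X^2,\dots$ be arbitrary L\'evy processes, with occupation time processes $A^1,A^2,\dots$. Then $A^n$ converges in law to $A$ if and only if there are constants $c_n>0$ such that $c_nX^n$ converges in law to $X$.

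In particular, if a L\'evy process $\wt X$ has an occupation time process with the same law as $A$, then $c\wt X$ has the law of $X$ for some $c>0$.
\end{theorem}

The theorem has the following consequence for random walks.

\begin{corollary}\label{C:walk}
Let $(W_k)_{k\geq0}$ be a real random walk with $W_0=0$, and let $N_k=\#\{1\leq j\leq k\colon W_j\leq 0\}$. Let $X$ be a non-deterministic strictly stable process of index $\alpha\in[1,2]$. Then $(N_{\lfloor nt\rfloor}/n)_{t\geq 0}$ converges in law to $A$ if and only if $c_nW_n$ converges in law to $X_1$ for some constants $c_n>0$.
\end{corollary}

Erd\H{o}s and Kac \cite{EK} derived the arcsine law for $N_n/n$ from the central limit theorem, and Spitzer \cite{Spitzer} showed that it holds far beyond the reach of that theorem. Corollary~\ref{C:walk} with $\alpha=2$ shows that the functional arcsine law is exactly as strong as the central limit theorem.

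We next allow paths of bounded variation. We call $X$ \textit{lattice} if it takes its values in $h\mathbb{Z}$ for some $h>0$.

\begin{theorem}\label{T:cramer}
Let $X$ and $\wt X$ be non-lattice L\'evy processes with non-monotone paths, and suppose that $\e[\ee^{\theta X_1}]<\infty$ for some $\theta\neq0$. If their occupation time processes have the same law, then $c\wt X$ has the law of $X$ for some $c>0$.
\end{theorem}

Neither the variation assumption in Theorem~\ref{T:main} nor the non-lattice assumption in Theorem~\ref{T:cramer} can be dropped. Let $P$ and $P'$ be independent unit Poisson processes, and let $0=\tau_0<\tau_1<\cdots$ be the arrival times of $P'$. Then
$$
X_t=\tau_{P_t}-t\qquad\text{and}\qquad\wt X_t=P_t-P'_t
$$
are L\'evy processes, and $X_t>0$ holds exactly when $\wt X_t>0$. The non-lattice case that we do not settle is that of bounded variation with no exponential moment on either side. In particular, we do not know whether Corollary~\ref{C:walk} holds for $\alpha<1$.

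The closest earlier results that we know of are due to Chaumont and Doney \cite{CD} and Kwa\'snicki \cite{Kw}. They concern the recovery of a process from its upward space-time Wiener--Hopf factor, or from its marginal laws on the positive half-line. Those data record positions. Here only signs are observed, and the spatial coordinate itself has to be reconstructed.

We now turn to a feature of the process $A$ which does remain universal, namely its almost sure growth. Put
$$
\rho(t)=\p\{X_{\ee_{1/t}}\leq 0\}=\int_0^\infty\ee^{-s}\,\p\{X_{ts}\leq 0\}\,\dd s,\qquad t>0.
$$
If $X$ drifts to $+\infty$, then $A_\infty<\infty$. The next theorem covers every other case.

\begin{theorem}\label{T:test}
Suppose that $X$ does not drift to $+\infty$. Let $f$ be an increasing bijection of $[0,\infty)$ such that $f(t)/t$ decreases to $0$, and put
$$
J(f)=\int_1^\infty\bigl(1-\rho(t)\bigr)\,\rho\bigl(f(t)\bigr)\exp\left\{-\int_{f(t)}^t\rho(s)\frac{\dd s}{s}\right\}\frac{\dd f(t)}{f(t)}.
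$$
Then, almost surely,
$$
\liminf_{t\to\infty}\frac{A_t}{f(t)}=
\begin{cases}
0&\text{if }J(f)=\infty,\\
\infty&\text{if }J(f)<\infty.
\end{cases}
$$
\end{theorem}

For coin tossing, a test of this kind goes back to Chung and Erd\H{o}s \cite{CE}. Bertoin \cite{B95,B99} obtained tests for the last passage times of a regenerative set, and for the occupation times of diffusions that obey a generalized arcsine law. Those settings are regenerative, whereas a process with two-sided jumps does not start afresh when it changes sign. Theorem~\ref{T:test} shows, for example, that the Chung--Erd\H{o}s test holds unchanged for every non-degenerate symmetric L\'evy process or random walk.

The proofs of Theorems~\ref{T:main} and~\ref{T:cramer} rest on one observation. Shifting the starting point by a Wiener--Hopf factor changes the law of $A$ by a rule that does not depend on $X$, so the shift can be repeated indefinitely. Under unbounded variation, many small shifts add up to a deterministic displacement, which serves as a ruler. Shifts by Wiener--Hopf factors are also the basis of the identities of Albrecher and Ivanovs \cite{AI} for Poissonian observation.

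In insurance, $A_t$ is the time that a surplus process has spent in the red, and it governs Parisian ruin with exponential delays \cite{LRZ}. For spectrally negative processes, \eqref{E:LRZ} has been extended to intervals, general weights and additive functionals \cite{LoRZ,LP,NP}. For two-sided jumps, transforms at an exponential time are given in \cite{WZY}. These works compute occupation times from a given model. Our results describe which features of the model the occupation times depend on; see Section~\ref{S:risk}.

Section~\ref{S:prelim} collects the fluctuation identities that we need. Sections~\ref{S:main}, \ref{S:cramer} and~\ref{S:test} contain the proofs of the three theorems, and Section~\ref{S:walk} that of the corollary. Applications are given in Section~\ref{S:applications}.

\section{Wiener--Hopf factors and fluctuation identities}\label{S:prelim}

In this section $X$ is an arbitrary L\'evy process. Put
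$$
S_q=\sup_{s\leq\ee_q}X_s,\qquad I_q=-\inf_{s\leq\ee_q}X_s,
$$
and let $\varphi_q(u)=\e[\ee^{iuS_q}]$ and $\check\varphi_q(u)=\e[\ee^{-iuI_q}]$. The Wiener--Hopf factorization \cite[Section 45]{Sato} states that
\begin{equation}\label{E:WH}
\varphi_q(u)\check\varphi_q(u)=\frac{q}{q+\Psi(u)},
\end{equation}
and that
$$
\varphi_q(u)=\exp\int_{(0,\infty)}(\ee^{iuy}-1)\,\nu_q(\dd y),\qquad
\check\varphi_q(u)=\exp\int_{(-\infty,0)}(\ee^{iuy}-1)\,\nu_q(\dd y),
$$
where $\nu_q(\dd y)=\int_0^\infty t^{-1}\ee^{-qt}\,\p\{X_t\in\dd y\}\,\dd t$. For $p,q>0$, we write
$$
\xi_{p,q}=S_q-I_p,
$$
with the two terms taken independent. By \eqref{E:WH}, $\xi_{q,q}$ has the law of $X_{\ee_q}$.

We identify a finite signed measure $\mu$ with the operator $v\mapsto\int v(\cdot+y)\mu(\dd y)$ on bounded Borel functions. Such operators commute and are determined by their Fourier transforms. Let $K=K_{p,q}$ be the law of $\xi_{p,q}$. Since $\nu_p-\nu_q$ is a finite signed measure, $\varphi_p/\varphi_q$ is the Fourier transform of a finite signed measure $Q^+$ on $[0,\infty)$. Likewise, $\check\varphi_q/\check\varphi_p$ is the Fourier transform of a finite signed measure $Q^-$ on $(-\infty,0]$. Both have total mass $1$.

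Let $\chi$ be multiplication by $\ind_{(-\infty,0]}$, let $\chi^+=\id-\chi$, and let $\one$ be the constant function. Define
$$
R_{p,q}v(x)=\e_x\left[\int_0^\infty\ee^{-p(t-A_t)-qA_t}\,v(X_t)\,\dd t\right].
$$
Then $R_q=R_{q,q}$ is the resolvent of $X$, with Fourier transform $1/(q+\Psi)$.

The expression for $R_{p,q}$ in the following proof is classical in substance; compare \cite{Kemperman,Dassios,WZY}. What we need is the commutation rule \eqref{E:commute}, in which no coefficient depends on $X$.

\begin{lemma}\label{L:commute}
For all $p,q,r>0$, with $K=K_{p,q}$,
\begin{align}
K\chi\one&=qR_{p,q}\chi\one,\label{E:sign}\\
K\chi R_r&=R_{p,q}\chi\bigl(\id+(q-r)R_r\bigr)K.\label{E:commute}
\end{align}
\end{lemma}

\begin{proof}
Put $\omega=p\chi^++q\chi$ and $s=p\vee q$. The Markov property gives
$$
R_{p,q}\bigl(\id+(\omega-s)R_s\bigr)=R_s.
$$
The operator in parentheses is invertible, because $(\omega-s)R_s$ has norm at most $|p-q|/s<1$.

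Now let $G=K(p^{-1}\chi^+Q^++q^{-1}\chi Q^-)$. In view of the supports of $Q^\pm$, we have $\chi^+Q^+\chi=0$ and $\chi Q^-\chi^+=0$. Hence
$$
G\bigl(\id+(\omega-s)R_s\bigr)=K(\chi^+M^++\chi M^-),
$$
where
$$
M^+=p^{-1}Q^+\bigl(\id+(p-s)R_s\bigr),\qquad M^-=q^{-1}Q^-\bigl(\id+(q-s)R_s\bigr).
$$
By \eqref{E:WH}, both $M^+$ and $M^-$ have Fourier transform $1/(\varphi_q\check\varphi_p(s+\Psi))$. So they are equal, and $K(\chi^+M^++\chi M^-)=KM^+=R_s$. It follows that $G=R_{p,q}$, and therefore
$$
R_{p,q}\chi=q^{-1}K\chi Q^-.
$$
Applying this to $\one$ gives \eqref{E:sign}. Since $Q^-K=qR_q$, we also get $R_{p,q}\chi K=K\chi R_q$. Finally, \eqref{E:commute} follows from the resolvent equation $R_r=R_q(\id+(q-r)R_r)$.
\end{proof}

We shall also use Sparre Andersen's identity in the following form; see \cite[Chapter VI]{B96} and \cite{GS}. The function
$$
\kappa(q)=\exp\left\{\int_0^\infty(\ee^{-t}-\ee^{-qt})\,\p\{X_t\leq0\}\frac{\dd t}{t}\right\}
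$$
is the Laplace exponent of a possibly killed subordinator, the weak descending ladder time process, and
\begin{equation}\label{E:SA}
\e\left[\ee^{-\lambda A_{\ee_q}}\right]=\frac{\kappa(q)}{\kappa(q+\lambda)}.
\end{equation}
If $X$ does not drift to $+\infty$, then $\kappa(0+)=0$ and $A_\infty=\infty$ almost surely. In that case, let $\Pi$ be the L\'evy measure of the subordinator, $\tail(y)=\Pi(y,\infty)$, and let $U$ be its renewal function. Identity \eqref{E:SA} says that $A_t$ is distributed as the last point in $[0,t]$ of the closed range of the subordinator. Thus
\begin{equation}\label{E:fixed}
\p\{A_t\leq a\}=\int_{[0,a]}\tail(t-s)\,U(\dd s),\qquad 0<a<t.
\end{equation}
Moreover, by \cite[Proposition III.1]{B96}, there are constants $C_1,C_2>0$ such that
\begin{equation}\label{E:UV}
C_1V(a)\leq U(a)\leq C_2V(a),\qquad\text{where }V(a)=1/\kappa(1/a).
\end{equation}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

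One direction is routine. Suppose that $c_nX^n$ converges in law to $X$, and realize the convergence almost surely in the Skorokhod topology. Since $X_s$ has no atoms for $s>0$, almost surely $c_nX^n_s\to X_s\neq0$ for almost every $s$. Hence $A^n\to A$.

For the converse, we first extract from $A$ the signs of sums of Wiener--Hopf factors. We then use these sums to measure distances. Objects attached to $X^n$ carry a superscript $n$.

\subsection{Sums of Wiener--Hopf factors}

The following result requires no assumption on $X$.

\begin{proposition}\label{P:sums}
Let $X,X^1,X^2,\dots$ be L\'evy processes such that $A^n$ converges in law to $A$. Then, for any $(p_1,q_1),\dots,(p_k,q_k)$ in $(0,\infty)^2$,
$$
\p\left\{\xi^n_{p_1,q_1}+\dots+\xi^n_{p_k,q_k}\leq0\right\}\longrightarrow\p\left\{\xi_{p_1,q_1}+\dots+\xi_{p_k,q_k}\leq0\right\},
$$
where the terms of each sum are independent.
\end{proposition}

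\begin{proof}
By a \textit{word} we mean a function of the form
$$
w=R_{\alpha_1,\beta_1}\chi_1R_{\alpha_2,\beta_2}\chi_2\cdots R_{\alpha_m,\beta_m}\chi_m\one,\qquad\chi_i\in\{\id,\chi\},
$$
with positive parameters. We write $w^n$ for the same expression formed with $X^n$. By the Markov property, $w(x)=\e_x[F(A)]$, where, with $t_0=0$,
$$
F(a)=\int_{0<t_1<\dots<t_m}\prod_{i=1}^m\ee^{-\alpha_i(t_i-t_{i-1})-(\beta_i-\alpha_i)(a(t_i)-a(t_{i-1}))}\,\gamma_i(\dd t_i).
$$
Here $\gamma_i(\dd t)=\dd t$ if $\chi_i=\id$, and $\gamma_i(\dd t)=\dd a(t)$ if $\chi_i=\chi$.

The functional $F$ does not depend on $X$, and it is continuous on $\mathcal K$. Indeed, if $a_j\to a$ in $\mathcal K$, then the derivatives $a_j'$ and their tensor products converge weak-$*$ in $L^\infty$. The exponential kernels converge in $L^1$, by dominated convergence.

Let $\mu_n$ and $\mu$ be probability measures on $\reals$. Say that $(\mu_n,\mu)$ is \textit{good} if the law of $A^n$, for $X^n$ started from $\mu_n$, converges to the law of $A$, for $X$ started from $\mu$. In that case $\int w^n\dd\mu_n\to\int w\,\dd\mu$ for every word.

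Conversely, $(\mu_n,\mu)$ is good as soon as this convergence holds for the special words
$$
w=R_{r_1}\chi R_{r_2}\chi\cdots R_{r_m}\chi\one.
$$
To see this, put $\hat a(s)=\int_0^\infty\ee^{-st}\dd a(t)$. Splitting according to the order of the integration variables writes $\hat a(s_1)\cdots\hat a(s_m)$ as a sum of $m!$ functionals $F$ attached to special words. The functionals $a\mapsto\hat a(s)$ separate the points of the compact space $\mathcal K$, so the Stone--Weierstrass theorem applies.

Now let $(\mu_n,\mu)$ be good, fix $p,q>0$, and let $w$ be a special word. Move $K=K_{p,q}$ through $w$ from left to right, using \eqref{E:commute} at each step and \eqref{E:sign} at the end. This gives
$$
Kw=qR_{r_1}\prod_{i=2}^m\Bigl[R_{p,q}\chi\bigl(\id+(q-r_i)R_{r_i}\bigr)\Bigr]R_{p,q}\chi\one.
$$
The right-hand side is a finite linear combination of words, with coefficients that do not depend on the process. Therefore
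$$
\int w^n\,\dd(\mu_n*K^n)=\int K^nw^n\,\dd\mu_n\longrightarrow\int Kw\,\dd\mu=\int w\,\dd(\mu*K).
$$
Thus $(\mu_n*K^n,\mu*K)$ is good.

By hypothesis, $(\delta_0,\delta_0)$ is good. By induction, so is the pair $(\mu_n,\mu)$ formed by the laws of the sums of the first $k-1$ terms. By \eqref{E:sign}, the probability on the right in the statement equals $q_k\int R_{p_k,q_k}\chi\one\,\dd\mu$, and the same formula holds for $X^n$. Since $R_{p_k,q_k}\chi\one$ is a word, the proof is complete.
\end{proof}

\subsection{Deterministic displacements}

Unbounded variation is needed for the next lemma.

\begin{lemma}\label{L:ruler}
Let $X$ have unbounded variation. There are compound Poisson processes $Y_j$ and $Z_j$, $j\geq1$, with the following properties. The jumps of $Y_j$ are distributed as $\xi_{p_j,q_j}$ and those of $Z_j$ as $-\xi_{p'_j,q'_j}$, for suitable parameters. For every $x\geq0$, both $Y_j(x)$ and $Z_j(x)$ converge to $x$ in probability as $j\to\infty$.
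\end{lemma}

\begin{proof}
It is enough to construct $Y_j$, since $Z_j$ is then obtained from $-X$.

Put $h(t)=\e[X_t^+\wedge1]$, and let $\Delta_k=X_{kt}-X_{(k-1)t}$ for $1\leq k\leq1/t$. As $t\to0$, almost surely $\sum|\Delta_k|\to\infty$ while $\sum\Delta_k$ stays bounded. Hence $\sum\Delta_k^+\to\infty$. A c\`adl\`ag path on $[0,1]$ is bounded and has finitely many oscillations larger than $1$, so also $\sum(\Delta_k^+\wedge1)\to\infty$. By Fatou's lemma, $h(t)/t\to\infty$.

Put $m(q)=\e[S_q\wedge1]$. Then $m(q)\geq\e[h(\ee_1/q)]$, and Fatou's lemma gives $qm(q)\to\infty$ as $q\to\infty$.

For each $\delta\in(0,1)$ there is a constant $C_\delta$ with $\p\{\sup_{s\leq t}X_s>\delta\}\leq C_\delta t$ for all $t$. This follows by removing the large jumps and applying Doob's inequality. Hence $\p\{S_q>\delta\}\leq C_\delta/q=o(m(q))$. Separating the cases $S_q\leq\delta$ and $S_q>\delta$, we find
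$$
\bigl|\e[\ee^{iu\xi_{p,q}}]-1-ium(q)\bigr|\leq\tfrac12u^2\delta\,m(q)+(2+|u|)\bigl(\p\{S_q>\delta\}+\e[I_p\wedge1]\bigr).
$$
Take $q_j=j$, and choose $p_j$ so large that $\e[I_{p_j}\wedge1]\leq m(j)/j$. Let $Y_j$ jump at rate $1/m(j)$. Since $\delta$ is arbitrary, $\e[\ee^{iuY_j(x)}]\to\ee^{iux}$.
\end{proof}

\subsection{Conclusion of the proof}

Assume that $A^n$ converges in law to $A$. Define $Y^n_j$ and $Z^n_j$ with the same rates and parameters as $Y_j$ and $Z_j$, but with the jumps $\xi^n$ in place of $\xi$. Take $Y_j^n$, $Z_j^n$ and a variable $\xi^n_{1,1}$ to be independent.

Condition on the numbers of jumps. Proposition~\ref{P:sums} and dominated convergence show that, for fixed $j$, $x,y\geq0$ and $\eta\in\{0,1\}$,
$$
\p\{\eta\,\xi^n_{1,1}+Y^n_j(x)\leq Z^n_j(y)\}\longrightarrow\p\{\eta\,\xi_{1,1}+Y_j(x)\leq Z_j(y)\}.
$$
Lemma~\ref{L:ruler} gives the limit of the right-hand side as $j\to\infty$; recall that $X_{\ee_1}$ has no atoms. By a diagonal argument, we may let $j=j(n)$ grow so slowly that $Y^n=Y^n_{j(n)}$ and $Z^n=Z^n_{j(n)}$ satisfy, for all rational $x,y\geq0$,
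\begin{align}
\p\{Y^n(x)\leq Z^n(y)\}&\to\ind_{\{x<y\}}\qquad(x\neq y),\label{E:order}\\
\p\{\xi^n_{1,1}+Y^n(x)\leq Z^n(y)\}&\to\p\{X_{\ee_1}\leq y-x\}.\label{E:measure}
\end{align}
In the rest of the proof, all arguments of $Y^n$ and $Z^n$ are rational.

Let $d_n$ be a median of $Y^n(1)$. If $y<1<z$, then independence and \eqref{E:order} give
\begin{align*}
\p\{Z^n(y)\geq d_n\}&\leq2\,\p\{Y^n(1)\leq Z^n(y)\}\to0,\\
\p\{Z^n(z)<d_n\}&\leq2\,\p\{Y^n(1)>Z^n(z)\}\to0.
\end{align*}
Taking $y=0$ shows that $d_n>0$ for large $n$.

Since $Z^n$ has stationary independent increments, for integers $k,l\geq1$ and $y<1$ we have
$$
\p\{Z^n(ly/k)\geq ld_n/k\}\leq l\,\p\{Z^n(y/k)\geq d_n/k\}\leq l\,\p\{Z^n(y)\geq d_n\}^{1/k}\to0.
$$
In the same way, $\p\{Z^n(lz/k)<ld_n/k\}\to0$ for $z>1$. Consequently, $Z^n(y)/d_n\to y$ in probability for every rational $y\geq0$.

By \eqref{E:order}, if $y<x<z$ then $Z^n(y)<Y^n(x)\leq Z^n(z)$ with probability tending to $1$. So $Y^n(x)/d_n\to x$ in probability as well.

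Substituting these limits in \eqref{E:measure} shows that $\xi^n_{1,1}/d_n$ converges in law to $X_{\ee_1}$. By \eqref{E:WH}, this means that
$$
\frac{1}{1+\Psi^n(u/d_n)}\longrightarrow\frac1{1+\Psi(u)},\qquad u\in\reals.
$$
Thus $\Psi^n(u/d_n)\to\Psi(u)$, and $X^n/d_n$ converges in law to $X$.

For the last assertion, take $X^n=\wt X$ for all $n$. Then $c_n\wt X_1$ converges in law to $X_1$, which is not identically zero. Hence $(c_n)$ has a limit point $c\in(0,\infty)$, and $c\wt X$ has the law of $X$.\qed

\section{Proof of Theorem~\ref{T:cramer}}\label{S:cramer}

Here the ruler is replaced by large deviation estimates. Objects attached to $\wt X$ carry a tilde.

For $k,l\geq1$, let $D_{k,l}$ be a sum of $k$ copies of $S_1$ minus a sum of $l$ copies of $I_1$, all independent. Apply Proposition~\ref{P:sums}, with $X^n=\wt X$ for all $n$, to a sum of $k$ terms $\xi_{p,1}$ and $l$ terms $\xi_{1,p}$. As $p\to\infty$, this sum converges in law to $D_{k,l}$, and likewise for $\wt X$. Therefore
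\begin{equation}\label{E:meet}
\bigl[\p\{D_{k,l}>0\},\p\{D_{k,l}\geq0\}\bigr]\cap\bigl[\p\{\wt D_{k,l}>0\},\p\{\wt D_{k,l}\geq0\}\bigr]\neq\emptyset.
\end{equation}
We shall use nothing about $A$ beyond \eqref{E:meet}. This property is preserved when both processes are replaced by their negatives, so we may assume that $\theta>0$.

For $\lambda\geq0$, put
$$
\Lambda(\lambda)=\log\e[\ee^{\lambda S_1}],\qquad M(\lambda)=\log\e[\ee^{-\lambda I_1}],
$$
and let $\lambda_0=\sup\{\lambda\colon\Lambda(\lambda)<\infty\}$. We have $\Lambda(\lambda)+M(\lambda)=\log\e[\ee^{\lambda X_{\ee_1}}]$, which is finite for small $\lambda>0$. So $\lambda_0>0$.

As the paths are not monotone, $S_1$ and $I_1$ are infinitely divisible with non-zero L\'evy measures, and hence unbounded. On $(0,\lambda_0)$ the functions $\Lambda$ and $M$ are smooth, with $\Lambda'>0>M'$ and $\Lambda'',M''>0$.

\subsection{Exponential rates}

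By the Cram\'er--Chernoff theorem, which needs no moment assumption,
$$
\lim_{n\to\infty}\frac1n\log\p\{D_{nk,nl}>0\}=\lim_{n\to\infty}\frac1n\log\p\{D_{nk,nl}\geq0\}=\inf_{\lambda\geq0}\bigl(k\Lambda(\lambda)+lM(\lambda)\bigr).
$$
The same holds for $\wt X$. By \eqref{E:meet}, the right-continuous function $c\mapsto\inf_{\lambda\geq0}(c\Lambda+M)$ is the same for both processes, first for rational $c>0$ and then for all $c>0$.

This function equals $\inf_{s\geq0}(cs+\Gamma(s))$, where
$$
\Gamma(s)=\inf\{M(\lambda)\colon\lambda\geq0,\ \Lambda(\lambda)\leq s\}
$$
is finite, convex and non-increasing. By Legendre duality, $\Gamma=\wt\Gamma$ on $(0,\infty)$.

Put $s_0=\Lambda(\lambda_0-)$. On $(0,s_0)$ the function $\Gamma$ equals $M\circ\Lambda^{-1}$ and is strictly decreasing, while beyond $s_0$ it is constant. It follows that $\wt s_0=s_0>0$. So $h=\wt\Lambda^{-1}\circ\Lambda$ is a smooth increasing map of $(0,\lambda_0)$ onto $(0,\wt\lambda_0)$, and
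\begin{equation}\label{E:reparam}
\Lambda=\wt\Lambda\circ h,\qquad M=\wt M\circ h.
\end{equation}

\subsection{Conclusion of the proof}

It remains to show that $h$ is linear. The function $-M'/\Lambda'$ is positive, continuous and strictly decreasing on $(0,\lambda_0)$. It therefore takes a rational value $k/l$ at each point $\lambda$ of a dense set. Fix such a $\lambda$, and put $L=k\Lambda+lM$ and $\wt L=k\wt\Lambda+l\wt M$. Then $L'(\lambda)=0$, and \eqref{E:reparam} gives
$$
\wt L(h(\lambda))=L(\lambda),\qquad\wt L'(h(\lambda))=0,\qquad\wt L''(h(\lambda))\,h'(\lambda)^2=L''(\lambda).
$$

The characteristic function of $D_{k,l}$ has modulus $1$ at $u\neq0$ only if $|\varphi_1(u)|=|\check\varphi_1(u)|=1$. By \eqref{E:WH}, this forces $\Psi(u)=0$, which is impossible since $X$ is not lattice. The non-lattice case of the Bahadur--Rao theorem \cite{BR} thus yields
$$
\p\{D_{nk,nl}>0\}\sim\p\{D_{nk,nl}\geq0\}\sim\frac{\ee^{nL(\lambda)}}{\lambda\sqrt{2\pi nL''(\lambda)}}.
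$$
The same holds for $\wt X$, with $\wt L$ and $h(\lambda)$ in place of $L$ and $\lambda$.

Comparing the two prefactors through \eqref{E:meet} gives $\lambda h'(\lambda)=h(\lambda)$. By continuity this holds throughout $(0,\lambda_0)$, so $h(\lambda)=c\lambda$ for some $c>0$. Adding the two identities in \eqref{E:reparam}, we obtain
$$
\e[\ee^{\lambda X_{\ee_1}}]=\e[\ee^{c\lambda\wt X_{\ee_1}}]<\infty,\qquad0<\lambda<\lambda_0.
$$
Hence $X_{\ee_1}$ and $c\wt X_{\ee_1}$ have the same law, and $\Psi(u)=\wt\Psi(cu)$.\qed

\section{Proof of Theorem~\ref{T:test}}\label{S:test}

We run the process on the clock $A$. Whenever this clock first passes a given value, $X$ lies in $(-\infty,0]$. A comparison with the process started at $0$ then takes the place of regeneration.

\subsection{Reduction to a series}

Let $g$ be the inverse of $f$. Then $g(a)/a$ increases to $\infty$. Differentiating $\log\kappa$ shows that the function $V$ in \eqref{E:UV} satisfies
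$$
V(t)=\exp\left\{\int_1^t\rho(s)\frac{\dd s}{s}\right\}.
$$
It increases to $\infty$, and $V(ct)\leq cV(t)$ for $c\geq1$. For $n\geq0$, define $a_n$ by $V(a_n)=2^n$, and put $g_n=g(a_n)$. Then
\begin{equation}\label{E:growth}
a_{n+1}\geq2a_n,\qquad g_{n+1}\geq2g_n,\qquad g_n/a_n\to\infty.
\end{equation}

\begin{lemma}\label{L:series}
The integral $J(f)$ is finite if and only if $\sum_n2^n\tail(g_n)<\infty$. Moreover, $J(cf)$ and $J(f)$ are finite together, for every $c>0$.
\end{lemma}

\begin{proof}
The substitution $a=f(t)$ gives $J(f)=\int_{f(1)}^\infty H(g(a))\,\dd V(a)$, where
$$
H(t)=\frac{1-\rho(t)}{V(t)}=\kappa(1/t)-\frac{\kappa'(1/t)}{t}=\int_{(0,\infty)}\bigl(1-(1+y/t)\ee^{-y/t}\bigr)\,\Pi(\dd y).
$$
Since $H$ is non-increasing, $J(f)$ is finite if and only if $\sum2^nH(g_n)$ is. Also,
$$
(1-2/\ee)\,\tail(t)\leq H(t)\leq\int_{(0,\infty)}\bigl(1\wedge(y/t)^2\bigr)\,\Pi(\dd y).
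$$
Summing geometric series with the help of \eqref{E:growth}, we get
$$
\sum_n2^n\bigl(1\wedge(y/g_n)^2\bigr)\leq2(y/g_0)^2\,\ind_{\{y\leq g_0\}}+6\sum_n2^n\ind_{\{g_n<y\}}.
$$
Integrating against $\Pi$ proves the first claim.

Replacing $f$ by $cf$, with $2^{-k}\leq c\leq2^k$, replaces $g_n$ by $g(a_n/c)$. For $n\geq k$, this lies in $[g_{n-k},g_{n+k}]$. The second claim follows.
\end{proof}

Put $T(a)=\inf\{t\colon A_t>a\}$, which is finite almost surely. Let $B(a)=T(a)-a$ be the time spent in $(0,\infty)$ before $T(a)$. It is non-decreasing in $a$, and $\{B(a)\geq b\}=\{A_{a+b}\leq a\}$. By \eqref{E:fixed} and \eqref{E:UV},
\begin{equation}\label{E:bounds}
C_12^n\,\tail(a_n+b)\leq\p\{B(a_n)\geq b\}\leq C_22^n\,\tail(b),\qquad b>0.
\end{equation}

\subsection{Proof if $J(f)<\infty$}

By \eqref{E:bounds} and Lemma~\ref{L:series}, the probabilities $\p\{B(a_{n+1})\geq g_{n-1}\}$ are summable. Hence, almost surely, for all large $n$ and all $a\in[a_n,a_{n+1}]$,
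$$
T(a)<a+g_{n-1}\leq a+g(a)/2<g(a).
$$
This means that $A_t>f(t)$ for all large $t$. The same argument applies to $cf$ for every $c>0$, so $A_t/f(t)\to\infty$.

\subsection{Proof if $J(f)=\infty$}

Choose $k\geq 1$ with $C_22^{-k}\leq C_1/8$. For $n\geq k$, put
$$
E_n=\{B(a_n)-B(a_{n-k})\geq g_n\},\qquad\Sigma_N=\sum_{n\leq N}2^n\tail(g_n).
$$
By Lemma~\ref{L:series}, $\Sigma_N\to\infty$.

For large $n$ we have $a_n+2g_n\leq g_{n+2}$, so \eqref{E:bounds} gives
\begin{align*}
\p(E_n)&\geq\p\{B(a_n)\geq2g_n\}-\p\{B(a_{n-k})\geq g_n\}\\
&\geq C_12^n\tail(g_{n+2})-\tfrac18C_12^n\tail(g_n).
\end{align*}
Summing over $n$, we obtain
\begin{equation}\label{E:first}
\sum_{n=k}^N\p(E_n)\geq\tfrac18C_1\Sigma_N-O(1).
\end{equation}

By right-continuity, $X_{T(a)}\leq0$. Lowering the starting point of a path can only increase $A$, and hence decrease $B$. The strong Markov property at time $T(a_{n-k})$ therefore gives
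$$
\p\bigl(E_n\mid\mathcal F_{T(a_{n-k})}\bigr)\leq\p\{B(a_n)\geq g_n\}\leq C_22^n\tail(g_n).
$$
For $m\leq n-k$, the event $E_m$ belongs to $\mathcal F_{T(a_{n-k})}$. For $|m-n|<k$, we simply use $\p(E_m\cap E_n)\leq\p(E_m)$. Thus
\begin{equation}\label{E:second}
\sum_{m,n=k}^N\p(E_m\cap E_n)\leq(2k+2C_2\Sigma_N)\sum_{m=k}^N\p(E_m).
\end{equation}

By \eqref{E:first} and \eqref{E:second}, the sums $\sum_{n\leq N}\p(E_n)$ diverge, and their squares are eventually at least a fixed multiple of the double sums. By the Kochen--Stone lemma \cite{KS}, infinitely many $E_n$ occur with positive probability. On $E_n$ we have $A_{g_n}\leq a_n=f(g_n)$. So the event $\{\liminf A_t/f(t)\leq1\}$ has positive probability.

Permuting finitely many of the independent path increments of $X$ over unit intervals changes $A$ by a bounded amount. Since $f(t)\to\infty$, this leaves the event unchanged, and the Hewitt--Savage law shows that it has probability one. Applying this to $cf$ and letting $c\to0$ completes the proof.\qed

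\section{Proof of Corollary~\ref{C:walk}}\label{S:walk}

Let $P$ be a unit Poisson process independent of $W$, with arrival times $\tau_k$. Let $\wt A$ be the occupation time process of the compound Poisson process $\wt X_t=W_{P_t}$. Then
$$
\wt A_{\tau_k}=\sum_{j<k}(\tau_{j+1}-\tau_j)\,\ind_{\{W_j\leq0\}}.
$$
Conditionally on $W$, the strong law of large numbers gives
\begin{equation}\label{E:embed}
\tau_k\sim k,\qquad\text{and}\qquad\wt A_{\tau_k}\sim N_k\ \text{ on }\{N_\infty=\infty\},
\end{equation}
while $\wt A$ is bounded on $\{N_\infty<\infty\}$. In both cases, $\wt A_t-N_{\lfloor t\rfloor}=o(t)$ almost surely.

The process $X^n_t=\wt X_{nt}$ has occupation time process $\wt A_{nt}/n$. So $(N_{\lfloor nt\rfloor}/n)_{t\geq0}$ converges in law to $A$ if and only if $A^n$ does. The stable process $X$ has unbounded variation. By Theorem~\ref{T:main}, this convergence holds if and only if there are $c_n>0$ with
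$$
n\bigl(1-\e[\ee^{iuc_nW_1}]\bigr)\longrightarrow\Psi(u),\qquad u\in\reals.
$$
The last condition is equivalent to the convergence in law of $c_nW_n$ to $X_1$.\qed

\section{Applications}\label{S:applications}

\subsection{Stable processes, symmetric processes and random walks}

Suppose that $\p\{X_t\leq0\}$ is equal to a constant $\rho\in(0,1)$, as it is for non-monotone strictly stable processes. An integration by parts shows that $J(f)$ is finite if and only if
\begin{equation}\label{E:CE}
\int_1^\infty\left(\frac{f(t)}{t}\right)^{\rho}\frac{\dd t}{t}<\infty.
\end{equation}
Thus $\liminf(\log t)^\gamma A_t/t$ is zero for $0<\gamma\leq1/\rho$ and infinite for $\gamma>1/\rho$.

If $X$ is symmetric and not identically zero, the usual bound on concentration functions gives $\rho(t)=\frac12+O(t^{-1/2})$. So the test \eqref{E:CE} applies with $\rho=\frac12$, whatever the tails of $X$.

By \eqref{E:embed}, Theorem~\ref{T:test} also describes $\liminf N_k/f(k)$ for every random walk that does not drift to $+\infty$. The relevant function is
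$$
\rho(t)=\sum_{k\geq0}\p\{W_k\leq0\}\frac{t^k}{(1+t)^{k+1}}.
$$
The same embedding carries Theorem~\ref{T:cramer} over to random walks. Take two non-lattice walks with steps of both signs, one of which has an exponential moment on one side. If their sequences $(\ind_{\{W_k\leq0\}})_{k\geq0}$ have the same law, then their step distributions agree up to scale.

Getoor and Sharpe \cite{GS} showed that $A_t/t$ has a fixed generalized arcsine law exactly when $\p\{X_t\leq0\}$ is constant, a property that many non-stable processes share. The counterpart for processes is much more restrictive. Let $X$ have unbounded variation, and suppose that $(A_{ct}/c)_{t\geq0}$ has the law of $A$ for every $c>0$. By Theorem~\ref{T:main}, each $(X_{ct})_{t\geq0}$ is then distributed as a positive multiple of $X$. So $X$ is strictly stable.

\subsection{Insurance risk models}\label{S:risk}

Let $X$ be the surplus of an insurer, started at $0$. In the Parisian model with exponential delays discussed in \cite{LRZ}, ruin occurs at a constant rate $\lambda$ while the surplus is in the red. The probability of surviving until time $t$ is $\e[\ee^{-\lambda A_t}]$. By \eqref{E:SA}, it depends on the model only through the probabilities $\p\{X_s\leq0\}$.

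Now let the rate depend on calendar time, and consider the survival probabilities
$$
\e\left[\exp\left\{-\int_0^\infty\lambda(t)\,\dd A_t\right\}\right],
$$
where $\lambda(\cdot)$ ranges over non-negative step functions with bounded support. The functionals inside the expectation span a dense algebra of continuous functions on $\mathcal K$. These probabilities therefore determine the law of $A$, and their convergence is equivalent to convergence in law.

Under the hypotheses of Theorem~\ref{T:main} or Theorem~\ref{T:cramer}, they consequently determine the surplus process up to the monetary unit, even when there are random gains as well as claims. This is the analogue, for two-sided jumps, of the identification provided by \eqref{E:LRZ}.

Theorem~\ref{T:main} also shows when a diffusion approximation is legitimate for this model. For a sequence of L\'evy surplus processes, all these survival probabilities converge to those of a Brownian motion with drift if and only if the suitably rescaled surplus processes converge to that Brownian motion.

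\end{document}
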